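\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem,tikz-cd}
\usepackage{thmtools}
\usepackage[colorlinks]{hyperref}
\usepackage{cleveref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\setlist[enumerate]{label=\normalfont(\roman*)}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\tfd}{tfd}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\D}{D}
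\newcommand{\gp}{\mathrm{gp}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ov}{\overline}

\title{Descent and depth for toric flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that t-flatness of locally noetherian fine log schemes is local for the full log flat topology. For fs log schemes it descends, point by point, along any morphism of finite log Tor-dimension. We compute the depth of a t-flat fine log scheme without assuming saturation, and prove that the depth formula, imposed log \'etale-locally, characterises t-flatness. We also determine the bases over which the log cotangent complexes of Gabber and Olsson coincide.
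\end{abstract}
\maketitle

\section{Introduction}
Kato proved that a log regular scheme is flat, in a monoidal sense, over its log structure \cite[6.1]{kato}. Gabber took this property as the definition of a \emph{t-flat} log scheme; see \cite{thompson} and \cite{GR} for the basic theory. The main theorem of Lodh \cite{lodh} shows that t-flatness interacts well with descent, depth and the cotangent complex. Namely, for fs log schemes it is local for the Kummer log flat topology. A t-flat fs log scheme $X$ satisfies the \emph{depth formula}
\begin{equation*}\tag{$*$}\label{formula}
\depth\OO_{X,x}=\rk\ov M^{\gp}_{X,x}+\depth\OO_{C,x},
\end{equation*}
where $C$ is the logarithmic stratum through $x$, while for fine log schemes one has an inequality. Finally, the two log cotangent complexes of \cite{olsson} agree over a t-flat base.

The purpose of this paper is to find the exact range of these three statements. We remove the Kummer and saturation hypotheses, and we prove converses. The \emph{derived stratum} below is the complex obtained by setting the nonunits of $M_{X,x}$ to zero in $\OO_{X,x}$ in the derived sense. Following \cite{DHKMS}, we call $X$ \emph{static} if its derived strata have homology only in degrees $0$ and $1$.

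\begin{theorem*}
Let $X$ and $Y$ be fine log schemes with locally noetherian underlying schemes, $x\to X$ a geometric point, and $C$ the logarithmic stratum through $x$.
\begin{enumerate}
\item Let $f:X\to Y$ be log flat at $x$ or, more generally, of finite log Tor-dimension at $x$. Assume that $\ker(\ov M^{\gp}_{Y,f(x)}\to\ov M^{\gp}_{X,x})$ has no nontrivial element of finite order invertible in $k(x)$; this is automatic if $Y$ is fs. If $X$ is t-flat at $x$, then $Y$ is t-flat at $f(x)$.
\item t-flatness is local for the full log flat topology: if $X\to Y$ is log flat and universally surjective, then $X$ is t-flat if and only if $Y$ is.
\item If $X$ is t-flat at $x$, then
\[ \depth\OO_{X,x}=\depth k(x)[[\ov M_{X,x}]]+\depth\OO_{C,x}, \]
and $\OO_{X,x}$ is Cohen--Macaulay (resp.\ Gorenstein, resp.\ a complete intersection) if and only if both $k(x)[[\ov M_{X,x}]]$ and $\OO_{C,x}$ are. For arbitrary $X$, the equality holds with the derived stratum in place of $\OO_{C,x}$ exactly when the derived stratum is bounded.
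\item $X$ is t-flat if and only if every fs log scheme that is log \'etale over $X$ satisfies \eqref{formula} at all of its points.
\item The log cotangent complexes of Gabber and Olsson agree for all morphisms with target $Y$ if and only if $Y$ is static.
\end{enumerate}
\end{theorem*}

In (i) the morphism need not be exact or surjective. For instance, t-flatness of an fs log scheme at a point is detected at any single point above it on any log blowup. The condition on torsion cannot be weakened (\Cref{sharp}), and (ii) fails for non-noetherian schemes (\Cref{nonnoeth}). We deduce that log regularity descends along morphisms of finite log Tor-dimension, and that over a t-flat base log flatness can be checked on any log flat covering of the source. The second statement extends the log flat case of \cite[0.2]{INT} to non-exact coverings.

In (iii), the term $\depth k(x)[[\ov M_{X,x}]]$ can depend on the characteristic, by an example of Trung and Hoa \cite{TH}. In (iv), it suffices to test \eqref{formula} on $X$ itself if $X$ is fs with reduced strata, but not in general (\Cref{converse} and \Cref{cone}). Part (v) applies to many bases that are nowhere t-flat, such as all log schemes that are log flat over the standard log point.

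\subsection*{Overview}
\S\ref{monoidal} contains the commutative algebra. We test flatness over a monoid on the graded module attached to a weight (\Cref{criterion}). The weight can be chosen freely, so we can compare two monoids by restricting a weight from the larger one. This gives the descent result, \Cref{descent}. We then prove the depth formulae and a Tor-independence criterion. In \S\ref{tflat} we pass to log schemes. Parts (i)--(v) are Theorems \ref{pointwise}, \ref{covering}, \ref{geomdepth}, \ref{converse} and \ref{cotangent}.

\subsection*{Acknowledgements}
Several ideas used here come from earlier work. \Cref{criterion} is a weighted form of the usual graded criterion for flatness, cf.\ \cite[\S6.1]{GR} and \cite[\S2]{thompson}. For fs log schemes of finite type over a field, t-flatness is ordinary flatness over a toric variety. In that setting descent along log blowups is accessible by classical results (\cite[IV, 11.8.1]{ega}, \cite[I, \S4.1]{RG}), and the behaviour of flatness under log blowups is studied in \cite{KHR}. Our argument needs neither a base field nor finite type hypotheses. The passage from flatness to finite Tor-dimension rests on the amplitude inequality of Iversen, in the form of \cite{FI}.

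The proof of the equality in (iii) refines that of \cite[2.3.3]{lodh}, and the formula for Bass series behind the Gorenstein assertion is an instance of the one in \cite{AFL}. Static modules go back to Gabber and Thompson \cite{thesis}. Their good behaviour under log modifications is developed, for fs log schemes over a field, in \cite{DHKMS}.

\subsection{Conventions and notation}
We follow \cite{lodh}, but denote a log scheme by a single letter. Unless stated otherwise, local rings are noetherian, and log schemes are fine with locally noetherian underlying scheme. Fibre products and universal surjectivity refer to the category of fine log schemes.

Monoids other than $\NN$ are multiplicative. We put $\ov P=P/P^*$ and $\D(P)=\Spec\ZZ[P]$, with its natural log structure. The sets of nonunits of monoids $P$ and $Q$ are denoted $\fp$ and $\fq$. An ideal $J\subset P$ generates the ideal $(J)\subset\ZZ[P]$. A homomorphism from a monoid to a monoid or to a local ring is \emph{local} if it sends nonunits to nonunits. For $P$ sharp, $A[[P]]$ is the $\fp$-adic completion of $A[P]$.

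For a geometric point $x\to X$, the ring $\OO_{X,x}$ is the strict local ring and $k(x)$ is its residue field. The \emph{logarithmic stratum} $C(M_{X,x})\subset\Spec\OO_{X,x}$ is cut out by the nonunits of $M_{X,x}$. The open set on which $M_X$ is trivial is $X_{\mathrm{triv}}$.

Over a local ring $(S,\mathfrak m,k)$, the depth of a complex $K$ is $\inf\{i:H^i_{\mathfrak m}(K)\neq0\}$. The \emph{Bass series} of $S$ is $I_S(t)=\sum_i\dim_k\Ext^i_S(k,S)\,t^i$.

\section{Monoidal flatness}\label{monoidal}

\subsection{Toric flat dimension}
Let $P$ be a fine monoid. A $\ZZ[P]$-module $E$ is \emph{$P$-flat} if $(J)\otimes_{\ZZ[P]}E\to E$ is injective for every ideal $J\subset P$. In that case the elements of $P$ act injectively on $E$. A flat $A[P]$-module is $P$-flat, for any ring $A$. We will use the following results of Gabber and Ramero, as formulated in \cite[2.2.5--2.2.7]{lodh}.

\begin{proposition}\label{recall}
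\begin{enumerate}
\item If $E$ is $P$-flat and $P\subset P'$ are fine monoids, then $E\otimes_{\ZZ[P]}\ZZ[P']$ is $P'$-flat, and $\Tor_i^{\ZZ[P]}(E,\ZZ[P']/(J))=0$ for $i>0$ and every (possibly empty) ideal $J\subset P'$.
\item Let $P\to S$ be a local homomorphism to a local ring and $E$ a finitely generated $S$-module. Then $E$ is $P$-flat if and only if $(\fp)\otimes_{\ZZ[P]}E\to E$ is injective.
\end{enumerate}
\end{proposition}

In the rest of \S\ref{monoidal}, the symbols $P$, $S$ and $E$ are as in (ii), and $k$ is the residue field of $S$.

\begin{definition}
Put $\ov E=E/\fp E$ and $\ov E^L=E\otimes^L_{\ZZ[P]}\ZZ[P]/(\fp)$, a complex of $S$-modules with finitely generated cohomology modules. The \emph{toric flat dimension} of $E$ is $\tfd E=\sup\{i:H^{-i}\ov E^L\neq0\}$.
\end{definition}

Thus a nonzero $E$ is $P$-flat if and only if $\tfd E=0$. The complex $\ov E^L$ commutes with flat local base change. It depends on $P$ only through the associated log structure $M=P\oplus_{P^*}S^*$. Indeed, $\ZZ[P]$ is free over $\ZZ[P^*]$, so $\ZZ[M]=\ZZ[P]\otimes^L_{\ZZ[P^*]}\ZZ[S^*]$. Hence $\ZZ[M]\otimes^L_{\ZZ[P]}\ZZ[P]/(\fp)=\ZZ[M]/(M\setminus M^*)$, and
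\[ \ov E^L\cong E\otimes^L_{\ZZ[M]}\ZZ[M]/(M\setminus M^*). \]
If $\ov P\cong\NN^r$, then $\ov E^L$ is a Koszul complex and $\tfd E\leq r$.

\begin{proposition}\label{amplitude}
If $S\to S'$ is a local homomorphism of local rings of finite flat dimension, then $\tfd S\leq\tfd S'$. In particular, $S$ is $P$-flat if $S'$ is.
\end{proposition}
\begin{proof}
By \cite[Theorem III]{FI}, the amplitude of any complex $K$ of $S$-modules with finitely generated cohomology modules is at most that of $K\otimes_S^LS'$. Take $K=\ov S^L$. Both complexes lie in degrees $\leq0$ and have nonzero $H^0$, so their amplitudes are $\tfd S$ and $\tfd S'$.
\end{proof}

\subsection{Weights}
A \emph{weight} on $P$ is a local homomorphism $v:P\to\NN$. Weights exist, since $P$ is fine \cite[I, \S2.2]{ogus}. Fix one, and consider the ideals $P_n=\{p:v(p)\geq n\}$, so that $P_1=\fp$. If $c\geq1$ bounds the weights of a finite set of generators, then $P_{cm}\subset\fp^m$ for all $m$. The module $(P_n)/(P_{n+1})$ is killed by $\fp$ and has $\ZZ$-basis $v^{-1}(n)$. So multiplication gives a graded surjection
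\[ \theta_E:\ZZ[P]\otimes_{\ZZ[P^*]}\ov E\longrightarrow\gr_vE:=\bigoplus_{n\geq0}P_nE/P_{n+1}E. \]

\begin{proposition}\label{criterion}
$E$ is $P$-flat if and only if $\theta_E$ is injective.
\end{proposition}
\begin{proof}
Let $T_n$ be the kernel of $(P_n)\otimes_{\ZZ[P]}E\to P_nE$, and $\theta^n$ the part of $\theta_E$ of degree $n$. The snake lemma gives exact sequences
\[ T_{n+1}\to T_n\to\ker\theta^n\to0. \]
If $E$ is $P$-flat, every $T_n$ vanishes and $\theta_E$ is injective. Conversely, if $\theta_E$ is injective, then $T_{cm}\to T_1$ is surjective for all $m\geq1$. Hence $T_1\subset\fp^{m-1}\cdot((\fp)\otimes_{\ZZ[P]}E)$ for all $m$. As $(\fp)\otimes_{\ZZ[P]}E$ is a finitely generated $S$-module, Krull's intersection theorem gives $T_1=0$. We conclude by \Cref{recall} (ii).
\end{proof}

\subsection{Descent}
Let $Q\subset P$ be a local inclusion of fine monoids, and $Q\to R$ a local homomorphism to a local ring with residue field $\kappa$. Put
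\[ R_P=R\otimes_{\ZZ[Q]}\ZZ[P],\qquad H=Q^{\gp}\cap P^*,\qquad K=H/Q^*=\ker(\ov Q^{\gp}\to\ov P^{\gp}). \]
We have $R_P/\fp R_P=\ov R\otimes_{\ZZ[Q^*]}\ZZ[P^*]$, where $\ov R=R/\fq R$. Consider the faithfully flat morphism
\[ Z:=\Spec(\kappa\otimes_{\ZZ[Q^*]}\ZZ[P^*])\longrightarrow Z_0:=\Spec(\kappa\otimes_{\ZZ[Q^*]}\ZZ[H]). \]
The points of $Z$ are the primes $\fs\subset R_P$ for which both $R$ and $P$ map locally to $(R_P)_{\fs}$.

Over an algebraic closure $\ov\kappa$, the character $Q^*\to\ov\kappa^*$ extends to $H$, so $Z_0$ becomes $\Spec\ov\kappa[K]$. Therefore $Z_0$ is nonempty and has no embedded points. It is irreducible if $K$ has no nontrivial element of finite order invertible in $\kappa$.

\begin{theorem}\label{descent}
Let $E$ be a finitely generated $R$-module and $F=E\otimes_RR_P$. Let $\Sigma\subset Z$ be a set of primes $\fs$ such that $F_{\fs}$ is $P$-flat. If the image of $\Sigma$ meets every irreducible component of $Z_0$, then $E$ is $Q$-flat.
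\end{theorem}

Write $\ov E=E/\fq E$ and $\ov F=F/\fp F=\ov E\otimes_{\ZZ[Q^*]}\ZZ[P^*]$. The proof uses the following lemma.

\begin{lemma}\label{injective}
The map $\ov E\otimes_{\ZZ[Q^*]}\ZZ[H]\to\prod_{\fs\in\Sigma}\ov F_{\fs}$ is injective.
\end{lemma}
\begin{proof}
Put $B_0=\ov R\otimes_{\ZZ[Q^*]}\ZZ[H]$ and $B=\ov R\otimes_{\ZZ[Q^*]}\ZZ[P^*]$. Then $B_0$ is free over $\ov R$, and $B$ is free over $B_0$. Let $\xi\in\ov E\otimes_{\ov R}B_0$ lie in the kernel, and let $\mathfrak a\subset B_0$ be its annihilator.

Let $\ft\subset B_0$ be the image of some $\fs\in\Sigma$. Since $(B_0)_{\ft}\to B_{\fs}$ is faithfully flat, $\xi$ vanishes at $\ft$, that is, $\mathfrak a\not\subset\ft$. By the hypothesis on $\Sigma$, the image of $\mathfrak a$ in $\OO(Z_0)$ lies in no minimal prime. As $Z_0$ has no embedded points, prime avoidance provides $b\in\mathfrak a$ that is a nonzerodivisor in $\OO(Z_0)$.

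Filter $\ov E\otimes_{\ov R}B_0$ by the powers of the maximal ideal of $R$. Since $B_0$ is free over $\ov R$, this filtration is separated and its graded pieces are free $\OO(Z_0)$-modules. So $b$ acts injectively, and $\xi=0$.
\end{proof}

\begin{proof}[Proof of \Cref{descent}]
Choose a weight $v$ on $P$. Its restriction to $Q$ is a weight, because $Q\subset P$ is local. We get a commutative diagram
\[ \begin{tikzcd}
\ZZ[Q]\otimes_{\ZZ[Q^*]}\ov E \arrow[r,"\theta_E"] \arrow[d,"\iota"'] & \gr_vE \arrow[d] \\
\prod_{\fs\in\Sigma}\bigl(\ZZ[P]\otimes_{\ZZ[P^*]}\ov F_{\fs}\bigr) \arrow[r] & \prod_{\fs\in\Sigma}\gr_vF_{\fs}
\end{tikzcd} \]
whose bottom arrow is injective by \Cref{criterion}. By the same proposition, it suffices to show that $\iota$ is injective.

The map $\iota$ respects the decompositions indexed by the cosets of $P^*$ in $P$. Consider a coset that meets $Q$, say $qP^*$ with $q\in Q$. Then $Q\cap qP^*$ is a $Q^*$-stable subset of $qH$. So the corresponding summand of the source of $\iota$ is a direct summand of $[q]\ZZ[H]\otimes_{\ZZ[Q^*]}\ov E$. On it, $\iota$ is the restriction of $[q]$ times the map of \Cref{injective}. Hence $\iota$ is injective.
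\end{proof}

The next example shows that a single point of $Z$ does not suffice when $K$ has torsion of invertible order.

\begin{example}\label{sharp}
Let $Q\subset P$ be any local inclusion of fine monoids with $Q$ sharp, so that $K=H$. Suppose that $h\in H$ has order $\ell>1$, and let $\kappa$ be a field in which $\ell$ is invertible. Put $I=\kappa[Q]\cap(h-1)\kappa[Q^{\gp}]$. This ideal is spanned by the $[a]-[b]$ with $a/b\in\langle h\rangle$, so it lies in $\fq\kappa[Q]$. Let $R$ be the localisation of $\kappa[Q]/I$ at $\fq\kappa[Q]$.

Write $h=a/b$ with $a,b\in Q$. Then $[a]-[b]$ is a nonzero element of $\ker\theta_R$, so $R$ is not $Q$-flat. Now let $\fs$ be the identity of $Z=\Spec\kappa[P^*]$. The element $1+h+\dots+h^{\ell-1}\in\kappa[P]$ annihilates $I$ and is invertible at $\fs$. Therefore $(R_P)_{\fs}=\kappa[P]_{\fs}$, which is $P$-flat.
\end{example}

\subsection{Depth formulae}
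We return to a local homomorphism $P\to S$ and a finitely generated $S$-module $E$. Recall that if $P$ is saturated, then $\depth k[[\ov P]]=\rk\ov P^{\gp}$ by Hochster's theorem \cite{hochster}.

\begin{theorem}\label{depth}
\begin{enumerate}
\item If $E\neq0$ and $\tfd E<\infty$, then
\[ \depth E=\depth k[[\ov P]]+\depth\ov E^L. \]
If $\tfd E=\infty$, then $\depth\ov E^L=-\infty$.
\item If $S$ is $P$-flat, then $I_S(t)=I_{k[[\ov P]]}(t)\,I_{\ov S}(t)$. Moreover, $S$ is Cohen--Macaulay (resp.\ Gorenstein, resp.\ a complete intersection) if and only if both $k[[\ov P]]$ and $\ov S$ are.
\end{enumerate}
\end{theorem}
\begin{proof}
The last assertion of (i) holds for any complex with finitely generated cohomology modules in infinitely many negative degrees \cite[\S2]{FI}.

For the rest, we first reduce to the case where $P$ is sharp and $S$ is complete. Decompose $\ov P^{\gp}$ into cyclic groups, and lift generators of the finite factors, of orders $n_i$, to $g_i\in P^{\gp}$. Let $u_i\in S^*$ be the image of $g_i^{n_i}\in P^*$. Let $S'$ be the completion of $S[z_i]_i/(z_i^{n_i}-u_i)_i$ at a maximal ideal, and $M'$ its log structure. The elements $g_i/z_i$, together with lifts of the remaining generators, split $M'^{\gp}\to\ov P^{\gp}$. This gives a chart $\ov P\to M'$. The maps $S\to S'$, $\ov S\to\ov{S'}$ and $k[[\ov P]]\to k'[[\ov P]]$, with $k'$ the residue field of $S'$, are flat, and their closed fibres are artinian complete intersections. So none of the invariants or properties in the statement changes, and the reduction is done.

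Choose a surjection $A\to S$ from a complete regular local ring of dimension $d$, and extend it to $T:=A[[P]]\to S$. A regular system of parameters of $A$ is a $T$-regular sequence with quotient $k[[P]]$. Hence $\depth T=d+\depth k[[P]]$ and $I_T=t^dI_{k[[P]]}$, and $T$ is a complete intersection if and only if $k[[P]]$ is. Since $T$ is flat over $A[P]$, we have $\ov T^L=A$, and so $\ov E^L\cong E\otimes^L_TA$.

(i) Let $F$ be the minimal free resolution of $E$ over $T$. Then $F\otimes_TA$ is a minimal complex of finite free $A$-modules with bounded cohomology. As $A$ is regular, it has finite length $e$, and so does $F$. The Auslander--Buchsbaum formula for perfect complexes \cite[Theorem II]{FI} gives $\depth E=\depth T-e$ and $\depth\ov E^L=d-e$. This proves (i).

(ii) By the proof of (i), $S$ is perfect over $T$, and $S\otimes^L_TA=\ov S$. Put $\omega=\RHom_T(S,T)$, a complex of $S$-modules. By base change, $\omega\otimes^L_S\ov S\cong\RHom_A(\ov S,A)$. For a complete local ring $B$ with residue field $k$ and normalised dualising complex $D_B$, the series $I_B$ is the generating series of the homology of $k\otimes^L_BD_B$. Here $D_S=\omega\otimes^L_TD_T$ and $D_{\ov S}=(\omega\otimes^L_S\ov S)\otimes^L_AD_A$. If $W$ is the generating series of the homology of $k\otimes^L_S\omega$, we obtain $I_S=WI_T$ and $I_{\ov S}=Wt^d$. The formula for $I_S$ follows.

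A local ring is Gorenstein if and only if its Bass series is a polynomial, so the Gorenstein assertion follows as well. The Cohen--Macaulay assertion follows from (i) and the equality $\dim S=\rk P^{\gp}+\dim\ov S$ of \cite[2.3.1]{lodh}.

Finally, let $\mathbf f$ be a minimal system of generators of $\ker(T\to S)$. Since $\Tor_1^T(S,A)=0$, its image minimally generates $\ker(A\to\ov S)$. By Nakayama's lemma, the Koszul complex of $\mathbf f$ resolves $S$ if and only if its base change to $A$ resolves $\ov S$. So $\mathbf f$ is regular if and only if $\ov S$ is a complete intersection. On the other hand, $S$ has finite projective dimension over $T$. By a theorem of Avramov \cite[(5.9), (5.10)]{avramov}, $S$ is then a complete intersection if and only if $T$ is one and $\mathbf f$ is regular.
\end{proof}

\begin{corollary}\label{AB}
If $E\neq0$ and $\tfd E<\infty$, then
\[ \tfd E=\max_{\fs\in\operatorname{Supp}\ov E}\bigl(\depth k(\fs)[[\ov P]]-\depth E_{\fs}\bigr). \]
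\end{corollary}
\begin{proof}
Let $s=\tfd E$. For $\fs\in\operatorname{Supp}\ov E$, the map $P\to S_{\fs}$ is local, and the difference in brackets is $-\depth(\ov E^L)_{\fs}$ by \Cref{depth}. This is at most $s$, with equality exactly when $\fs$ is associated to $H^{-s}\ov E^L$. Such primes exist and lie in $\operatorname{Supp}\ov E$.
\end{proof}

\begin{proposition}\label{depthcriterion}
Assume that $P$ is saturated and that $\depth S_{\fs}\geq r:=\rk\ov P^{\gp}$ for all primes $\fs\supset\fp S$. If $\ov P$ is free, or if $\ov S$ is reduced, then $S$ is $P$-flat.
\end{proposition}
\begin{proof}
If $\ov P$ is free, then $\tfd S<\infty$ and \Cref{AB} applies.

Suppose that $\ov S$ is reduced. Since $P\cong P^*\times\ov P$, we may assume that $P$ is sharp, and also that $r\geq1$. Fix a weight. The kernel of $\theta_S$ is a submodule of the free $\ov S$-module $\ov S[P]$, so it suffices to show that it vanishes at each minimal prime of $\ov S$. Localising there, we may assume $\ov S=k$.

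Suppose that the graded ring map $\theta_S:k[P]\to\gr_vS$ kills a nonzero element of degree $e$. Since $k[P]$ is a domain, the length of $S/P_nS$ is at most the number of $p\in P$ with $n-e\leq v(p)<n$, which is $O(n^{r-1})$. As $P_{cn}\subset\fp^n$, the length of $S/\fp^nS$ is also $O(n^{r-1})$. Hence $\dim S<r$, contradicting $\depth S\geq r$. We conclude by \Cref{criterion}.
\end{proof}

\subsection{Tor-independence}
Let $Q\to R$ be a local homomorphism from a fine monoid to a local ring. For $a\in\fq$, let $Q[\fq/a]\subset Q^{\gp}$ be the monoid generated by $Q$ and $a^{-1}\fq$. These monoids give the charts of the log blowup of $\fq$.

\begin{proposition}\label{static}
The following are equivalent.
\begin{enumerate}
\item $\tfd R\leq1$.
\item $\Tor_i^{\ZZ[Q]}(R,\ZZ[P])=0$ for all $i>0$ and all fine monoids $P\supset Q$.
\item $\Tor_i^{\ZZ[Q]}(R,\ZZ[Q[\fq/a]])=0$ for all $i>0$ and all $a\in\fq$.
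\end{enumerate}
\end{proposition}
\begin{proof}
All Tor groups are taken over $\ZZ[Q]$. Let $R'$ be the localisation of $R[Q]$ at the inverse image of the maximal ideal under $R[Q]\to R$, and let $N=\ker(R'\to R)$. Since $R'$ is $Q$-flat, $\Tor_i(R,\ZZ[Q]/(\fq))\cong\Tor_{i-1}(N,\ZZ[Q]/(\fq))$ for $i\geq2$. By \Cref{recall}, applied over $R'$, condition (i) is equivalent to the $Q$-flatness of $N$, and also to the vanishing of $\Tor_2(R,\ZZ[Q]/(\fq))$.

Assume (i). By \Cref{recall} (i), $\Tor_i(R,\ZZ[P])=0$ for $i\geq2$, and $\Tor_1(R,\ZZ[P])$ embeds in the $P$-flat module $N\otimes_{\ZZ[Q]}\ZZ[P]$. So the elements of $P$ act injectively on $\Tor_1(R,\ZZ[P])$, which therefore embeds in its localisation $\Tor_1(R,\ZZ[P^{\gp}])$. The latter is zero because $\ZZ[P^{\gp}]$ is flat over $\ZZ[Q]$. This gives (ii), which trivially implies (iii).

Assume (iii). We may suppose $\fq\neq\emptyset$, since otherwise $\tfd R=0$. The scheme $B=\Proj\bigoplus_n(\fq^n)$ is covered by finitely many of the $\Spec\ZZ[Q[\fq/a]]$, and $\OO_B(n)$ is trivial on each of them. For $n\gg0$, we have $H^0(B,\OO_B(n))=(\fq^n)$ and the higher cohomology vanishes \cite[III, \S\S2.2--2.3]{ega}. The alternating \v Cech complex is then a finite right resolution of $(\fq^n)$ by direct sums of localisations of the rings $\ZZ[Q[\fq/a]]$. By (iii) and dimension shifting, $\Tor_i(R,(\fq^n))=0$ for $i>0$ and $n\gg0$. Consequently $\Tor_2(R,(\fq^n)/(\fq^{n+1}))=0$ for $n\gg0$. But $(\fq^n)/(\fq^{n+1})$ is a nonzero free module over $\ZZ[Q]/(\fq)=\ZZ[Q^*]$. So $\Tor_2(R,\ZZ[Q]/(\fq))=0$, and (i) follows.
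\end{proof}

\section{t-flatness}\label{tflat}
A log scheme $X$ is \emph{t-flat at $x$} if $\OO_{X,x}$ is $P$-flat for one, equivalently every, fine chart $P$ near $x$ \cite[3.1.5]{lodh}. This is unaffected by strict flat morphisms \cite[3.1.7]{lodh}. It ascends along log flat morphisms, by the first assertion of \cite[3.2.5]{lodh}.

After localising a chart, we may assume that $P\to\OO_{X,x}$ is local; we then call the chart \emph{local at $x$}. In that case $\ov P=\ov M_{X,x}$, and $\ov\OO_{X,x}$ is the ring of $C(M_{X,x})$. The complex $\ov\OO{}^L_{X,x}$ is the \emph{derived stratum} at $x$. It does not depend on the chart.

\subsection{Relation to log flatness}

\begin{definition}\label{ftd}
Let $f:X\to Y$ be a morphism, $x\to X$ a geometric point and $y=f(x)$. We say that $f$ has \emph{finite log Tor-dimension at $x$} if, after passing to fppf neighbourhoods of $x$ and $y$, it has a chart $Q\subset P$ of fine monoids such that $\OO_{X,x}$ has finite flat dimension over $\OO_{Y,y}\otimes_{\ZZ[Q]}\ZZ[P]$.
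\end{definition}

With `flat' in place of `finite flat dimension', this is Kato's definition of log flatness \cite[1.10]{katoII}. The condition also holds for a strict regular immersion followed by a log flat morphism.

\begin{theorem}\label{pointwise}
Let $f:X\to Y$ have finite log Tor-dimension at $x$, and put $y=f(x)$. Assume that $\ker(\ov M^{\gp}_{Y,y}\to\ov M^{\gp}_{X,x})$ has no nontrivial element of finite order invertible in $k(x)$. If $X$ is t-flat at $x$, then $Y$ is t-flat at $y$, and $C(M_{X,x})\to C(M_{Y,y})$ has finite Tor-dimension.
\end{theorem}
\begin{proof}
Both conclusions can be checked after passing to fppf neighbourhoods. So we may assume that there is a chart as in \Cref{ftd}. Localising $Q$ and $P$, we may assume that they are local at $y$ and $x$. Then $Q\subset P$ is local, and the kernel in the statement is the group $K$ preceding \Cref{descent}.

Put $R=\OO_{Y,y}$ and $S=\OO_{X,x}$. Let $\fs\subset R_P$ be the inverse image of the maximal ideal of $S$, and $S_0=(R_P)_{\fs}$. Then $\fs\in Z$, and $S_0\to S$ is local of finite flat dimension. By \Cref{amplitude}, $S_0$ is $P$-flat. Since $Z_0$ is irreducible, \Cref{descent} applies with $\Sigma=\{\fs\}$ and shows that $R$ is $Q$-flat.

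As $S_0$ and $S$ are both $P$-flat, $\ov S=S\otimes^L_{S_0}\ov S_0$ has finite flat dimension over $\ov S_0$. The latter is flat over $\ov R$, which gives the second conclusion.
\end{proof}

\begin{corollary}
Let $f:X\to Y$ be a morphism of fs log schemes that has finite log Tor-dimension at $x$. If $X$ is log regular at $x$, then $Y$ is log regular at $f(x)$.
\end{corollary}
\begin{proof}
An fs log scheme is log regular at a point if and only if it is t-flat there and the stratum is regular \cite[3.3.12]{lodh}. Regularity descends along local homomorphisms of finite flat dimension \cite[\S13]{AIM}. Now apply \Cref{pointwise}, noting that $\ov M_{Y,f(x)}^{\gp}$ is torsion free.
\end{proof}

\begin{remark}
By \Cref{sharp}, the hypothesis on torsion in \Cref{pointwise} is needed even for log flat $f$. In the simplest case $Q=\langle a,b\mid a^2=b^2\rangle$, and $Y$ is the affine line over a field of characteristic $\neq2$, with $a$ and $b$ both mapping to the coordinate. Then $Y$ is not t-flat at the origin, while its saturation is the disjoint union of a log regular line and a log point. Thus \cite[3.2.6]{lodh} and the converse in \cite[3.2.5]{lodh} do not hold at a single point above $y$ in the presence of such torsion. We use neither of them.
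\end{remark}

We call $f:X\to Y$ a \emph{log flat covering} if it is log flat and the induced morphism of saturations $f^{\sat}:X^{\sat}\to Y^{\sat}$ is surjective. A surjective log flat morphism with fs target is a covering. So is a universally surjective log flat morphism, because $X^{\sat}$ is the saturation of $X\times_YY^{\sat}$. Log blowups and saturations are coverings.

\begin{theorem}\label{covering}
If $f:X\to Y$ is a log flat covering, then $X$ is t-flat if and only if $Y$ is.
\end{theorem}
\begin{proof}
Only descent needs proof, so assume that $X$ is t-flat. Saturation is a log \'etale monomorphism. Hence $X^{\sat}$ is t-flat, and $f^{\sat}$ is log flat, being the base change of $X^{\sat}\to Y$ to $Y^{\sat}$. By \Cref{pointwise}, $Y^{\sat}$ is t-flat.

Let $y\to Y$ be a geometric point, $Q$ a chart that is local at $y$, and $P=Q^{\sat}$. The inclusion $Q\subset P$ is local, and $Y^{\sat}=Y\times_{\D(Q)}\D(P)$ over a neighbourhood of $y$. So \Cref{descent} applies to $E=R=\OO_{Y,y}$ with $\Sigma=Z$, and $Y$ is t-flat at $y$.
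\end{proof}

\begin{example}\label{nonnoeth}
The noetherian hypothesis is essential. Let $A=k[a,b]$ and $E=H^2_{(a,b)}(A)$. Give $Y=\Spec(A\oplus E)$, where $E^2=0$, the log structure generated by $a$ and $b$. It is not t-flat at the origin, where $a$ is a zerodivisor. Top local cohomology commutes with base change, and $(a,b)$ is principal on each chart of the blowup, so $E$ pulls back to zero there. The log blowup of $Y$ is thus the blowup of the plane, which is log regular.
\end{example}

\begin{corollary}\label{logflatlocal}
Let $f:X\to Y$ be a log flat covering and $g:Y\to W$ a morphism with $W$ t-flat. If $g\circ f$ is log flat, then so is $g$.
\end{corollary}
\begin{proof}
By ascent $X$ is t-flat, and hence so is $Y$ by \Cref{covering}. Let $x\to X$ be a geometric point and $y=f(x)$. If $\ov M_{W,g(y)}\to\ov M_{Y,y}$ is injective, then $g$ is log flat at $y$ by \cite[3.2.14]{lodh}, which needs only this injectivity, the t-flatness of $Y$ at $y$, and the log flatness of $f$ and $g\circ f$.

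In general, take a chart $Q$ of $W$ near $g(y)$, and let $Q'\subset Q^{\gp}$ be the inverse image of $M_{Y,y}$; it is fine. Near $y$, the morphism $g$ factors through the log \'etale monomorphism $W'=W\times_{\D(Q)}\D(Q')\to W$, and $Y\to W'$ has the injectivity property at $y$. The morphism $X\to W'$ is a base change of $g\circ f$, so it is log flat. Thus $Y\to W'$ is log flat at $y$, and so is $g$. Since $f$ is surjective, this proves the corollary.
\end{proof}

Some hypothesis on $W$ is needed here (cf.\ \cite[6.5]{MW}). The log scheme $W=\Spec k[a,b]/(a^2,b^2)$, with log structure generated by $a$ and $b$, has the same log blowup along $(a,b)$ as its strict closed subscheme $Y=\{ab=0\}$. But $Y\to W$ is not log flat.

\subsection{Depth and the logarithmic stratification}

\begin{theorem}\label{geomdepth}
Let $x\to X$ be a geometric point and $C=C(M_{X,x})$. The equality
\[ \depth\OO_{X,x}=\depth k(x)[[\ov M_{X,x}]]+\depth\ov\OO{}^L_{X,x} \]
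holds if and only if the derived stratum is bounded. If $X$ is t-flat at $x$, then $\ov\OO{}^L_{X,x}=\OO_{C,x}$, and the Bass series of $\OO_{X,x}$ is the product of those of $k(x)[[\ov M_{X,x}]]$ and $\OO_{C,x}$. In that case $\OO_{X,x}$ is Cohen--Macaulay (resp.\ Gorenstein, resp.\ a complete intersection) if and only if these two rings are.
\end{theorem}
\begin{proof}
Apply \Cref{depth} to a chart that is local at $x$.
\end{proof}

For t-flat fs log schemes this is \eqref{formula}. We now prove the converse.

\begin{theorem}\label{converse}
For a log scheme $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is t-flat.
\item Every fs log scheme $X'$ that is log \'etale over $X$ satisfies \eqref{formula} at all geometric points.
\item Every such $X'$ has all of its associated points in $X'_{\mathrm{triv}}$.
\item There is a log flat covering $X'\to X$, with $X'$ fs, such that at each geometric point $x'\to X'$ the formula \eqref{formula} holds and either $\ov M_{X',x'}$ is free or $C(M_{X',x'})$ is reduced.
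\end{enumerate}
Moreover, if $X$ is fs with reduced strata, then it is t-flat if and only if it satisfies \eqref{formula} at all geometric points.
\end{theorem}
\begin{proof}
Ascent and \Cref{geomdepth} give (i) $\Rightarrow$ (ii). At an associated point the depth is zero, so \eqref{formula} forces the torsion free group $\ov M^{\gp}_{X',x'}$ to have rank zero. Hence (ii) $\Rightarrow$ (iii).

Assume (iii). It is inherited by $X^{\sat}$, so by \Cref{covering} we may assume that $X$ is fs. Let $x\to X$ be a geometric point. Working \'etale-locally, take a chart $Q\cong\ov M_{X,x}$, which we may assume nontrivial. Choose a weight on $Q$ whose extension $v:Q^{\gp}\to\ZZ$ is surjective. Put $P=v^{-1}(\NN)\cong\ker(v)\times\NN$ and $X'=X\times_{\D(Q)}\D(P)$. Then $X'$ is fs and log \'etale over $X$. Its log structure is generated by a single function $t$, and $X'_{\mathrm{triv}}=\{t\neq0\}$. By (iii), $t$ is a nonzerodivisor, so $X'$ is t-flat. The fibre of $X'$ over $x$ contains $\Spec k(x)[P^*]$, so it is nonempty. By \Cref{pointwise}, $X$ is t-flat at $x$. Thus (iii) $\Rightarrow$ (i).

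Assume (ii). Cover $X^{\sat}$ by \'etale opens with sharp fs charts, and pull back toric resolutions of these charts. The disjoint union is a log \'etale covering $X'\to X$ whose monoids $\ov M_{X',x'}$ are free. This gives (iv).

Assume (iv). The monoid $\ov M_{X'}$ is constant along $C(M_{X',x'})$. So \eqref{formula}, applied at the points of this stratum, gives the depth hypothesis of \Cref{depthcriterion} for $\OO_{X',x'}$. Hence $X'$ is t-flat, and (i) follows from \Cref{covering}. The last assertion is the case $X'=X$.
\end{proof}

The last assertion extends Kato's theorem that log regular schemes are t-flat. It fails for non-reduced strata.

\begin{example}\label{cone}
Give $X=\Spec k[a,b]$ the fs log structure with chart the monoid generated by $a^2$, $ab$ and $b^2$. It is log regular away from the origin. At the origin the rank is $2$ and the stratum is artinian. So \eqref{formula} holds everywhere. Give the three generators weight $1$. At the origin, $\theta$ maps in degree $1$ a space of dimension $9$ onto $(a,b)^2/(a,b)^4$, which has dimension $7$. Hence $X$ is not t-flat.
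\end{example}

\subsection{Log cotangent complexes}
We write $L^G_{X/Y}$ and $L^O_{X/Y}$ for the complexes of Gabber and Olsson \cite{olsson}. We say that they \emph{agree} if the canonical map $\tau_{\geq n}L^G_{X/Y}\to\tau_{\geq n}L^O_{X/Y}$ is a quasi-isomorphism for all $n$. We use the following facts.
\begin{enumerate}[label=(\alph*)]
\item $L^O_{X/Y}=0$ if $X\to Y$ is log \'etale \cite[1.1 (iii)]{olsson}.
\item $L^G$ has transitivity triangles for all compositions \cite[8.29]{olsson}. For strict morphisms it is functorially isomorphic to the classical cotangent complex \cite[3.4.3]{lodh}.
\item $L^G_{\D(P)/\D(Q)}=0$ if $Q\subset P$ and $Q^{\gp}=P^{\gp}$ \cite[8.23]{olsson}.
\item The two complexes agree at $x$ if $f:X\to Y$ has a chart $Q\subset P$ near $x$ with $\Tor_i^{\ZZ[Q]}(\OO_{Y,f(x)},\ZZ[P])=0$ for $i>0$. This is shown in the proof of \cite[3.4.1]{lodh}, following that of \cite[8.32]{olsson}.
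\end{enumerate}
Recall that $Y$ is \emph{static} if $\tfd\OO_{Y,y}\leq1$ for all geometric points $y\to Y$.

\begin{theorem}\label{cotangent}
For a log scheme $Y$, the following are equivalent.
\begin{enumerate}
\item $Y$ is static.
\item $L^G_{X/Y}$ and $L^O_{X/Y}$ agree for every morphism $X\to Y$.
\item $L^G_{X/Y}=0$ for every log \'etale morphism $X\to Y$.
\item Every geometric point $y\to Y$ has an affine \'etale neighbourhood $U$, with a chart $Q$ that is local at $y$, such that $L^G_{U_a/U}=0$ for all $a\in\fq$, where $U_a=U\times_{\D(Q)}\D(Q[\fq/a])$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i), and let $x\to X$ be a geometric point. \'Etale-locally, any chart $Q$ that is local at $f(x)$ extends to a chart $Q\subset P$ for $f$ \cite[3.2.2 (iii)]{lodh}. By \Cref{static} and (d), we get (ii). Next, (ii) $\Rightarrow$ (iii) by (a), and (iii) $\Rightarrow$ (iv) because $U_a\to U\to Y$ is log \'etale and $L^G_{U/Y}=0$.

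Assume (iv). Write $U=\Spec R$ and $P=Q[\fq/a]$, and consider the maps
\[ L^G_{U/\D(Q)}\otimes^L_{\OO_U}\OO_{U_a}\longrightarrow L^G_{U_a/\D(Q)}\longrightarrow L^G_{U_a/\D(P)}. \]
The cone of the first is $L^G_{U_a/U}=0$, and that of the second vanishes by (c). The morphisms $U\to\D(Q)$ and $U_a\to\D(P)$ are strict. So, by (b), the classical base change map
\[ L_{R/\ZZ[Q]}\otimes^L_RR_P\longrightarrow L_{R_P/\ZZ[P]},\qquad R_P=R\otimes_{\ZZ[Q]}\ZZ[P], \]
is a quasi-isomorphism.

Let $\mathcal A$ be the simplicial ring $R\otimes^L_{\ZZ[Q]}\ZZ[P]$, so that $\pi_0\mathcal A=R_P$. Since $L_{\mathcal A/\ZZ[P]}=L_{R/\ZZ[Q]}\otimes^L_R\mathcal A$, the cone of the base change map is $L_{R_P/\mathcal A}$. This complex therefore vanishes. A map of simplicial rings that is bijective on $\pi_0$ and has zero cotangent complex is an equivalence \cite[\S25.3.6]{SAG}. Hence $\Tor_i^{\ZZ[Q]}(R,\ZZ[P])=0$ for $i>0$. This holds for all $a\in\fq$ and passes to the flat $R$-algebra $\OO_{Y,y}$. By \Cref{static}, $\tfd\OO_{Y,y}\leq1$.
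\end{proof}

\begin{corollary}
Let $Y\to W$ be log flat, with $W$ static. Then $L^G_{X/Y}$ and $L^O_{X/Y}$ agree for every $X\to Y$. This applies in particular when every stalk of $\ov M_W$ is trivial or isomorphic to $\NN$.
\end{corollary}
\begin{proof}
We show that $Y$ is static. The question is fppf-local, so we may assume that there is a chart $Q\subset P$, local at $y$ and at its image $w$, such that $\OO_{Y,y}$ is flat over $R_P$, where $R=\OO_{W,w}$. For any fine $P'\supset P$, \Cref{static} gives
\[ R_P\otimes^L_{\ZZ[P]}\ZZ[P']\cong R\otimes^L_{\ZZ[Q]}\ZZ[P']\cong R_{P'}. \]
So $\OO_{Y,y}$ satisfies condition (ii) of that proposition. The last assertion holds because $\tfd\leq r$ when the monoid is $\NN^r$.
\end{proof}

\begin{remark}
By a theorem of Gabber and Thompson (\cite[3.3.5]{thesis}; see the introduction of \cite{DHKMS}), every noetherian fine log scheme becomes static after a suitable log modification. By \Cref{cotangent}, one such modification of the base makes the two complexes agree for all morphisms to it at once. Compare \cite[Remark 7.28]{BLPO}, where they are compared after sheafification for the dividing Nisnevich topology.
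\end{remark}

\end{document}
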